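\documentclass[10pt]{amsart}
\usepackage[a4paper,marginratio=1:1]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ad}{ad}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\gF}{g^{\mathrm F}}
\newcommand{\Rc}{\mathring{R}}
\newcommand{\Hq}{\mathcal{H}}
\numberwithin{equation}{section}

\title[Einstein fillings far from integrability]{Einstein fillings of partially integrable CR manifolds far from integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Dirichlet problem at infinity for asymptotically complex hyperbolic Einstein metrics for a large class of CR structures that need not be close to integrable ones. Let $M$ be a compact strictly pseudoconvex partially integrable CR manifold of dimension at least five with a free transversal CR circle action. We show that, for all large $k$, the quotient $M/\mathbb{Z}_k$ is the infinity of a complete, strictly stable Einstein metric on a plane bundle. Nothing is assumed about the Nijenhuis tensor or the curvature, and every closed symplectic manifold of dimension at least four occurs as the base. It follows that, in every even dimension at least six, there is an asymptotically complex hyperbolic Einstein manifold whose boundary admits no integrable strictly pseudoconvex CR structure. We also obtain examples with nonintegrable infinity and vanishing CR obstruction tensor.
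\end{abstract}

\maketitle

\section*{Introduction}

An asymptotically complex hyperbolic (ACH) metric~\cite{EMM,Biquard} induces an almost CR structure $T^{1,0}M$ on its boundary at infinity. This structure need not be integrable. It is only \emph{partially integrable}:
\begin{equation*}
	[\Gamma(T^{1,0}M),\Gamma(T^{1,0}M)]\subset\Gamma(T^{1,0}M\oplus\overline{T^{1,0}M}).
\end{equation*}
When $\dim M\ge5$, integrability is a strong additional condition. Matsumoto~\cite{M14,M16} developed the local theory of ACH Einstein metrics without it. He solved the Einstein equation formally up to an obstruction tensor $\mathcal{O}_{\alpha\beta}$, constructed the CR GJMS operators and $Q$-curvature from the solution, and identified $\mathcal{O}_{\alpha\beta}$ with the gradient of the total $Q$-curvature. Both $\mathcal{O}_{\alpha\beta}$ and the total $Q$-curvature vanish for compact strictly pseudoconvex integrable structures~\cite{M14,Marugame}.

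The global question behind this theory is the Dirichlet problem at infinity: which partially integrable CR manifolds bound complete ACH Einstein manifolds? For boundaries of complex domains, solutions are provided by the K\"ahler--Einstein metrics of Cheng and Yau~\cite{CY}; see van Coevering~\cite{vC} for domains that are not Stein. Roth~\cite{Roth} and Biquard~\cite{Biquard} solved the problem for small perturbations of the standard sphere, and Matsumoto~\cite{Mdef} for small perturbations of the boundaries of strictly pseudoconvex domains in Stein manifolds of dimension at least three. Biquard and Rollin~\cite{BR} attached $1$-handles to known solutions. There are also explicit self-dual solutions in dimension four~\cite{Hitchin,CS}, where the boundary is automatically integrable.

As far as we know, all the solutions found so far in dimension at least six are K\"ahler or are obtained from K\"ahler solutions by perturbation and gluing. In particular, their boundaries carry integrable CR structures. This leaves open whether ACH Einstein metrics exist globally away from complex geometry.

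The purpose of this article is to show that they do, and that they exist over every closed symplectic manifold of dimension at least four. Our CR manifolds are always compact, connected, strictly pseudoconvex, and of dimension $2n+1\ge5$. We normalize the Einstein equation as
\begin{equation}
	\label{eq:einstein}
	\Ric(g)=-\frac{n+2}{2}g.
\end{equation}
We call a solution \emph{strictly stable} if the operator $\Delta_{\mathrm L}+n+2$ on symmetric $2$-tensors has a positive lower bound in $L^2$, where $\Delta_{\mathrm L}$ is the Lichnerowicz Laplacian.

\begin{thm}
	\label{thm:main}
	Let $M$ be a partially integrable CR manifold with a free circle action that preserves $T^{1,0}M$ and is transverse to $\re T^{1,0}M$. Let $X_k$ be the total space of the plane bundle associated with the circle bundle $M/\mathbb{Z}_k\longrightarrow M/S^1$. Then, for every sufficiently large $k$, the manifold $X_k$ carries a complete, circle-invariant, strictly stable ACH Einstein metric whose CR structure at infinity is that of $M/\mathbb{Z}_k$.
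\end{thm}

Such an $M$ is the Boothby--Wang bundle~\cite{BW} over a closed symplectic manifold $(B,\omega)$ with $[\omega/2\pi]$ integral, and its CR structure is the lift of an \emph{arbitrary} compatible almost complex structure $J$ on $B$. The manifold $X_k$ is the total space of $L^{-k}$, where $L$ is the prequantum line bundle. Every symplectic form can be perturbed and rescaled to an integral one, so every closed symplectic manifold of dimension at least four appears as $B$. For example, by Gompf's theorem~\cite{Gompf}, $B$ can be a $4$-manifold with any finitely presented fundamental group.

If $J$ is integrable, the existence of an Einstein filling is known from~\cite{CY,vC}. In that case a K\"ahler--Einstein metric on $X_k$ requires $K_B\otimes L^k$ to be ample, so a lower bound for $k$ is natural.

We deduce Theorem~\ref{thm:main} from a criterion whose constants depend on the dimension alone, and in which the CR structure is not required to have any symmetry. A contact form with periodic Reeb flow is called \emph{$\varepsilon$-flat} if, on a tube of radius $1/\varepsilon$ around each Reeb orbit, the CR structure is $\varepsilon$-close to that of the Heisenberg group; see Definition~\ref{dfn:flat}.

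\begin{thm}
	\label{thm:criterion}
	For each $n\ge2$ there are an integer $m$ and a number $\varepsilon>0$ with the following property. Let $M$ be a partially integrable CR manifold of dimension $2n+1$ with a contact form that is $\varepsilon$-flat to order $m$. Then the plane bundle $X$ associated with the Reeb action carries a complete ACH metric $g$ that satisfies \eqref{eq:einstein} and has the given CR structure at infinity. It agrees with Matsumoto's formal solution modulo $O(\rho^{n+3/2})$, and
	\begin{equation}
		\label{eq:stable}
		\int_X\langle(\Delta_{\mathrm L}+n+2)\sigma,\sigma\rangle\,dV_g\ge\frac12\int_X\abs{\sigma}^2dV_g
	\end{equation}
	for all compactly supported symmetric $2$-tensors $\sigma$. If the Reeb flow preserves the CR structure, then it preserves $g$.
\end{thm}

In particular, the Dirichlet problem is also solvable for all compatible partially integrable CR structures on $M/\mathbb{Z}_k$ near the invariant one, when $k$ is large. We do not treat small $k$, nor contact manifolds without a periodic Reeb flow, and we make no claim of global uniqueness.

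The next theorem, proved in Section~\ref{sec:examples}, shows that the new metrics are not in general deformations of K\"ahler ones. It also shows that the obstruction tensor does not detect integrability.

\begin{thm}
	\label{thm:examples}
	(1) For every $n\ge2$ there is a complete ACH Einstein manifold of dimension $2n+2$ whose boundary, as a smooth manifold, admits no integrable strictly pseudoconvex CR structure.

	(2) For every $n\ge3$ there is a complete ACH Einstein manifold of dimension $2n+2$ whose CR structure at infinity has nowhere vanishing Nijenhuis tensor and satisfies $\mathcal{O}_{\alpha\beta}=0$.
\end{thm}

The proof of Theorem~\ref{thm:main} starts from the observation, familiar from Donaldson's work~\cite{Donaldson}, that $(B,k\omega,J)$ looks like $\mathbb{C}^n$ at unit scale when $k$ is large. Over $\mathbb{C}^n$, Calabi's ansatz~\cite{Calabi} gives a complete K\"ahler--Einstein metric on a plane bundle. We insert it fibrewise into Matsumoto's formal solution. It plays the role that the toral black hole plays in the Dehn fillings of Anderson~\cite{Anderson} and Bamler~\cite{Bamler}, except that our base is neither flat nor K\"ahler.

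The main issue is to invert the linearized Einstein operator with bounds independent of $B$. The model has some positive curvature, and the pointwise criterion of Calabi and Vesentini~\cite{CV} fails near its zero section. In Section~\ref{sec:model} we repair this with a Bochner formula along the fibres, which works because $n\ge2$. The approximate solution is built in Section~\ref{sec:approx}. In Section~\ref{sec:solution} we turn the $L^2$ estimate into a uniform weighted estimate and solve the equation in the Bianchi gauge, as in~\cite{Biquard}.

\section{Partially integrable CR manifolds and ACH metrics}

\subsection{Basic definitions}

Let $H=\re T^{1,0}M$, and let $J$ be the complex structure of $H$. Take a contact form $\theta$ with positive Levi form, and let $T$ be its Reeb vector field. Partial integrability means that $d\theta|_H$ is $J$-invariant. Thus $\gamma=d\theta(\cdot,J\cdot)$ is a metric on $H$, which we call the \emph{Levi metric} and extend by $\gamma(T,\cdot)=0$. On $M\times(0,1]$ we put
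\begin{equation*}
	g^\theta=4\frac{d\rho^2}{\rho^2}+\frac{\theta^2}{\rho^4}+\frac{\gamma}{\rho^2}.
\end{equation*}
A metric $g$ on the interior of a compact manifold with boundary $M$ is \emph{ACH with CR structure at infinity $T^{1,0}M$} if, in some collar, $g-g^\theta$ and all its covariant derivatives are $O(\rho^\delta)$ for some $\delta>0$. Here norms are taken with $g^\theta$.

For any metric $g$ we write
\begin{equation*}
	E(g)=\Ric(g)+\frac{n+2}{2}g,\qquad
	L_g=\nabla^*\nabla-2\Rc,\qquad
	\Hq_g(\sigma)=\int\bigl(\abs{\nabla\sigma}^2-2\langle\Rc\sigma,\sigma\rangle\bigr)dV_g.
\end{equation*}
Here $\Rc$ is the action of the curvature on symmetric $2$-tensors, with the sign for which $\Rc g=\Ric$. If $E(g)=0$, then $L_g=\Delta_{\mathrm L}+n+2$. The Laplacian on functions is $\Delta=\nabla^*\nabla$.

\subsection{The formal solution}

Near the boundary, tensors are expressed in the frame
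\begin{equation}
	\label{eq:frame}
	\rho\partial_\rho,\qquad\rho^2T,\qquad\rho Y_1,\ \dots,\ \rho Y_{2n},
\end{equation}
where $\{Y_i\}$ is a local frame of $H$. The following is the normalized solution of~\cite[Theorem 2.5]{M16} and~\cite{M14}, truncated at order $2n+1$.

\begin{thm}[Matsumoto]
	\label{thm:formal}
	There are symmetric $2$-tensors $S_1,\dots,S_{2n+1}$, whose components in the frame \eqref{eq:frame} do not depend on $\rho$, such that the metric
	\begin{equation*}
		\gF=g^\theta+\sum_{j=1}^{2n+1}\rho^jS_j,
	\end{equation*}
	defined for small $\rho$, satisfies $E(\gF)=O(\rho^{2n+2})$. The components of $S_j$ are local invariants of $(T^{1,0}M,\theta)$, given by universal expressions in terms of the Tanaka--Webster connection. They vanish for the Heisenberg group with its standard contact form.
\end{thm}

The components of $E(\gF)$ in the frame \eqref{eq:frame} are smooth up to $\rho=0$.

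\subsection{Periodic Reeb flows}

Put $\ell=4\pi/(n+2)$. On $\mathbb{C}^n\times(\mathbb{R}/\ell\mathbb{Z})$, with coordinates $(z,\vartheta)$, let
\begin{equation*}
	\theta_*=d\vartheta+\lambda,\qquad
	\lambda=\frac{i}{4}\sum_{\alpha=1}^n(z^\alpha d\bar z^\alpha-\bar z^\alpha dz^\alpha).
\end{equation*}
Then $d\lambda$ is the standard symplectic form of $\mathbb{C}^n$. The standard CR structure has Levi metric $\abs{dz}^2$. Let $Y_1,\dots,Y_{2n}$ be the lifts to $\ker\theta_*$ of the real coordinate vector fields of $\mathbb{C}^n$.

\begin{dfn}
	\label{dfn:flat}
	Suppose that the Reeb flow of $\theta$ is a free action of $\mathbb{R}/\ell\mathbb{Z}$ on $M$. We say that $\theta$ is \emph{$\varepsilon$-flat to order $m$} if each orbit has a neighborhood with a diffeomorphism onto $\{\abs{z}<1/\varepsilon\}\times(\mathbb{R}/\ell\mathbb{Z})$ such that:
	\begin{enumerate}
		\item the orbit corresponds to $\{z=0\}$, and $\theta$ corresponds to $\theta_*$;
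		\item the functions $\gamma(Y_i,Y_j)-\delta_{ij}$ and their derivatives of order at most $m$ along $\partial_\vartheta,Y_1,\dots,Y_{2n}$ are bounded by $\varepsilon$.
	\end{enumerate}
	We call these diffeomorphisms \emph{flat charts}.
\end{dfn}

The value of the period is only a normalization, since $\theta$ may be multiplied by a constant.

\begin{lem}
	\label{lem:quotient}
	Let $M$ be as in Theorem~\ref{thm:main}, and fix $m$ and $\varepsilon$. Then, for all large $k$, the quotient $M/\mathbb{Z}_k$ has an invariant contact form that is $\varepsilon$-flat to order $m$.
\end{lem}

\begin{proof}
	Let $T$ generate the action, with period $2\pi$, and let $\theta$ be the contact form with $\theta(T)=1$. After reversing the action if necessary, the Levi form is positive. Then $d\theta$ and $\gamma$ descend to a symplectic form $\omega$ and a compatible metric on $B=M/S^1$. Put $a=2k/(n+2)$. The form $a\theta$ descends to $M/\mathbb{Z}_k$, where its Reeb flow is free with period $2\pi a/k=\ell$.

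	Cover $B$ by finitely many Darboux charts, and compose them with translations and with linear symplectic maps from a compact set. This gives, for each $b\in B$, Darboux coordinates centered at $b$ in which $\gamma$ is Euclidean at $b$. They are defined on a ball of radius independent of $b$, and all derivatives of $\gamma$ are bounded independently of $b$. Multiply these coordinates by $\sqrt a$ and call them $z$. Then $a\omega=d\lambda$, so the circle bundle has a trivialization over the ball in which $a\theta=\theta_*$. In these coordinates,
	\begin{equation*}
		a\gamma-\abs{dz}^2=O(\abs{z}a^{-1/2}),
	\end{equation*}
	and the derivatives of order $j\ge1$ are $O(a^{-j/2})$. For large $k$ the ball contains $\{\abs z<1/\varepsilon\}$, and condition (2) holds there.
\end{proof}

\section{The model metric}
\label{sec:model}

\subsection{Calabi's ansatz over flat space}

For $x\ge1$ put
\begin{equation*}
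	u=x^{-n-2},\qquad\varphi=x^2(1-u)=x^2-x^{-n},
\end{equation*}
and on $\mathbb{C}^n\times(\mathbb{R}/\ell\mathbb{Z})\times(1,\infty)$ consider
\begin{equation}
	\label{eq:model}
	g_*=\frac{dx^2}{\varphi}+\varphi\,\theta_*^2+x\abs{dz}^2.
\end{equation}
We have $\varphi(1)=0$ and $\varphi'(1)=n+2=4\pi/\ell$. Hence the circle closes up smoothly at $x=1$, and $g_*$ extends to a complete metric on $X_*=\mathbb{C}^n\times\mathbb{R}^2$. The function $x$ is smooth on $X_*$.

The metric $g_*$ is K\"ahler, with K\"ahler form $d(x\theta_*)$. Indeed, the $(1,0)$-forms are spanned by the $dz^\alpha$ and $dx/\varphi+i\theta_*$, and hence by the differentials of the $z^\alpha$ and of
\begin{equation*}
	\zeta=\int\frac{dx}{\varphi}+i\vartheta-\frac{\abs z^2}{4}.
\end{equation*}
The function $e^{(n+2)\zeta/2}$ is a fibre coordinate that extends across $x=1$. The Heisenberg group and $U(n)$ act by holomorphic isometries, and the former is transitive on each level set of $x$.

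For $x\ge2$, the frame
\begin{equation}
	\label{eq:modelframe}
	x\partial_x,\qquad x^{-1}\partial_\vartheta,\qquad x^{-1/2}Y_1,\ \dots,\ x^{-1/2}Y_{2n}
\end{equation}
has constant structure functions. In this frame $g_*$ is diagonal, with entries $(1-u)^{-1},1-u,1,\dots,1$. It follows that $g_*$ has bounded geometry, and that $d\log x$ and $x^{1/2}dz^\alpha$ are bounded together with all their covariant derivatives.

We use unitary frames $e_0,e_1,\dots,e_n$ of $T^{1,0}X_*$ in which $e_0$ is tangent to the fibres of $X_*\to\mathbb{C}^n$. Greek indices run from $1$ to $n$, and capital Latin indices run from $0$ to $n$. Our convention is $\Ric_{A\bar B}=\sum_CR_{A\bar BC\bar C}$.

\begin{lem}
	\label{lem:curvature}
	The metric $g_*$ satisfies \eqref{eq:einstein}, and the fibres of $X_*\to\mathbb{C}^n$ are totally geodesic complex curves. Up to the K\"ahler symmetries, the only nonzero components of the curvature are
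	\begin{align*}
		R_{0\bar00\bar0}&=-1+\tfrac12n(n+1)u,\\
		R_{0\bar0\alpha\bar\beta}&=-\tfrac12\bigl(1+(n+1)u\bigr)\delta_{\alpha\beta},\\
		R_{\alpha\bar\beta\gamma\bar\delta}&=-\tfrac12(1-u)(\delta_{\alpha\beta}\delta_{\gamma\delta}+\delta_{\alpha\delta}\delta_{\gamma\beta}).
	\end{align*}
\end{lem}

\begin{proof}
	The holomorphic form $d\zeta\wedge dz^1\wedge\dots\wedge dz^n$ has squared length proportional to $1/(x^n\varphi)$. For a function $f(x)$ we have $i\partial\bar\partial f=\frac12d(\varphi f'\theta_*)$. Hence the Ricci form is
	\begin{equation*}
		-i\partial\bar\partial\log(x^{n+2}-1)=-\frac{n+2}{2}d(x\theta_*).
	\end{equation*}

	By homogeneity, it suffices to consider the fibre $\Sigma=\{z=0\}$. It is the fixed point set of $U(n)$. So it is totally geodesic, and along it the curvature tensor has the stated form with three unknown coefficients.

	The metric of $\Sigma$ is $dx^2/\varphi+\varphi\,d\vartheta^2$. Thus a Hermitian line bundle over $\Sigma$, with a holomorphic frame of squared length $h(x)$, has curvature
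	\begin{equation}
		\label{eq:linebundle}
		K=-\tfrac12\bigl(\varphi(\log h)'\bigr)'
	\end{equation}
	when evaluated on $(e_0,\bar e_0)$. The tangent bundle of $\Sigma$ has the frame $\partial/\partial\zeta$, for which $h$ is proportional to $\varphi$. The normal bundle has the orthogonal frame $\partial/\partial z^\alpha$, for which $h$ is proportional to $x$. Since
	\begin{equation}
		\label{eq:derivatives}
		\varphi''=2-n(n+1)u,\qquad(\varphi/x)'=1+(n+1)u,
	\end{equation}
	we obtain the first two formulas. The third follows from $\Ric_{\alpha\bar\beta}=-\frac{n+2}{2}\delta_{\alpha\beta}$.
\end{proof}

At $u=0$ these are the components of the curvature of complex hyperbolic space. At $u=1$ the fibres are positively curved.

\subsection{Positivity of the linearized Einstein operator}

\begin{prop}
	\label{prop:gap}
	For every compactly supported symmetric $2$-tensor $\sigma$ on $X_*$,
	\begin{equation*}
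		\Hq_{g_*}(\sigma)\ge\int_{X_*}\abs\sigma^2dV_{g_*}.
	\end{equation*}
\end{prop}

\begin{proof}
	The decomposition into Hermitian and anti-Hermitian tensors is orthogonal and is preserved by $\nabla$ and $\Rc$. Following Koiso~\cite{Koiso}, we treat the two parts separately. On Hermitian tensors, $\Delta_{\mathrm L}$ corresponds to the Hodge Laplacian on $(1,1)$-forms (see~\cite[Chapter 12]{Besse}). Hence $L_{g_*}\ge n+2$ on them.

	An anti-Hermitian tensor is of the form $s+\bar s$, where $s$ is a section of $\operatorname{Sym}^2\Lambda^{1,0}$. On such sections, $\Rc=-\mathcal R$, where
	\begin{equation*}
		(\mathcal Rs)_{AC}=\sum_{B,D}R_{A\bar BC\bar D}\,s_{BD}.
	\end{equation*}
	Write $\nabla=\nabla'+\nabla''$ according to type. By \eqref{eq:einstein}, the mean curvature of $\operatorname{Sym}^2\Lambda^{1,0}$ is $n+2$. The Bochner--Kodaira formula therefore gives $\norm{\nabla's}_{L^2}^2=\norm{\nabla''s}_{L^2}^2+(n+2)\norm s_{L^2}^2$, and so
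	\begin{equation}
		\label{eq:CV}
		\Hq_{g_*}(s)=\int\Bigl(2\abs{\nabla''s}^2+\langle(n+2+2\mathcal R)s,s\rangle\Bigr)dV.
	\end{equation}

	Decompose $s=s_0+s_1+s_2$, where $s_j$ consists of the components with exactly $j$ Greek indices. By Lemma~\ref{lem:curvature}, $n+2+2\mathcal R$ acts on $s_0$, $s_1$, and $s_2$ as multiplication by
	\begin{equation}
		\label{eq:eigenvalues}
		n+n(n+1)u,\qquad n-2(n+1)u,\qquad\text{and}\qquad n+2u,
	\end{equation}
	respectively. The middle one is negative near $x=1$, and we must compensate for it.

	Since the fibres are totally geodesic, the decomposition of $s$ is parallel along them. Hence $\abs{\nabla''s}^2\ge\abs{\nabla_{\bar e_0}s_1}^2$. The volume element of $X_*$ is $x^n$ times the product of the area element $dA$ of the fibre and the Euclidean volume element of $\mathbb{C}^n$. So we may estimate the integral of $\abs{\nabla_{\bar e_0}s_1}^2$ fibre by fibre, and by homogeneity it suffices to consider $\Sigma=\{z=0\}$.

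	Along $\Sigma$, the bundle in which $s_1$ takes values is the orthogonal sum of $n$ holomorphic line bundles. They have the holomorphic frames $d\zeta\,dz^\alpha$, whose squared lengths are proportional to $1/(x\varphi)$. Multiply their Hermitian metrics by $x^n$; this does not change $\nabla_{\bar e_0}$. By \eqref{eq:linebundle} and \eqref{eq:derivatives}, the curvature of the new metrics is given by
	\begin{equation*}
		-2K=\Bigl((n-1)\frac{\varphi}{x}-\varphi'\Bigr)'=n-3+(n+1)(2n-1)u.
	\end{equation*}
	The Bochner--Kodaira formula on the Riemann surface $\Sigma$, with its $(1,0)$-derivative term discarded, now yields
	\begin{equation*}
		2\int_\Sigma\abs{\nabla_{\bar e_0}s_1}^2x^ndA
		\ge\int_\Sigma\bigl(n-3+(n+1)(2n-1)u\bigr)\abs{s_1}^2x^ndA.
	\end{equation*}
	We insert this in \eqref{eq:CV} and use \eqref{eq:eigenvalues}. The result is
	\begin{equation*}
		\Hq_{g_*}(s)\ge\int\Bigl(n\abs{s_0}^2+(2n-3)\bigl(1+(n+1)u\bigr)\abs{s_1}^2+n\abs{s_2}^2\Bigr)dV.
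	\end{equation*}
	Since $n\ge2$, the right-hand side is at least $\norm s_{L^2}^2$.
\end{proof}

\section{Approximate solutions}
\label{sec:approx}

In this section and the next, $\theta$ is $\varepsilon$-flat to order $m$. The integer $m=m(n)$ is fixed in the proof of Lemma~\ref{lem:approx}, and $\varepsilon$ is taken small in terms of $n$. The letter $C$ denotes constants that depend only on $n$.

Let $B$ be the space of Reeb orbits, and let $\pi\colon X\to B$ be the plane bundle associated with $M\to B$. We identify the complement of its zero section with $M\times(1,\infty)$, and denote the second coordinate by $x$. The function $\rho=x^{-1/2}$ attaches $M$ to $X$ as the boundary at infinity.

The average of $\gamma$ over the circle descends to a metric $g_B$ on $B$. In a flat chart, $g_B-\abs{dz}^2$ is $O(\varepsilon)$ in $C^m$. We put
\begin{equation*}
	g^0=\frac{dx^2}{\varphi}+\varphi\,\theta^2+xg_B,\qquad
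	\bar g=\frac{dx^2}{x^2}+x^2\theta^2+xg_B.
\end{equation*}
Each flat chart identifies a part of $X$ with the part $\{\abs z<1/\varepsilon\}$ of $X_*$, preserving $x$. There,
\begin{equation}
	\label{eq:compare}
	g^0=g_*+x(g_B-\abs{dz}^2).
\end{equation}
In particular, $g^0$ extends smoothly over the zero section to a complete metric on $X$.

Fix a smooth function $\chi(x)$ with values in $[0,1]$ that equals $0$ for $x\le2$ and $1$ for $x\ge3$. Our approximate solution is
\begin{equation}
	\label{eq:g1}
	g^1=g^0+\chi(x)(\gF-\bar g).
\end{equation}

\begin{lem}
	\label{lem:approx}
	If $m$ is large enough and $\varepsilon$ is small enough, then in every flat chart
	\begin{alignat}{2}
		\label{eq:close}
		\abs{\nabla^j(g^0-g_*)}+\abs{\nabla^j(g^1-g_*)}&\le C\varepsilon&\qquad&(j\le3),\\
		\label{eq:error}
		\abs{\nabla^jE(g^1)}&\le C\min(\varepsilon,x^{-n-1})&\qquad&(j\le1),
	\end{alignat}
	where norms and derivatives are taken with $g_*$.
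\end{lem}

\begin{proof}
	The estimate for $g^0$ follows from \eqref{eq:compare}, because the forms $x^{1/2}dz^\alpha$ have bounded covariant derivatives.

	In a flat chart, the frame \eqref{eq:frame} agrees with \eqref{eq:modelframe} up to a constant factor in the first vector. Hence, for $x\ge2$, the covariant derivatives of a tensor are controlled by the derivatives of its components along $\rho\partial_\rho$, $\partial_\vartheta$, and the $Y_i$. By Theorem~\ref{thm:formal}, the components of $\gF$ are polynomials in $\rho$. Their coefficients are universal smooth functions of a finite jet of the matrix $\gamma(Y_i,Y_j)$. When this matrix is the identity, both $\gF$ and $\bar g$ are equal to $dx^2/x^2+x^2\theta_*^2+x\abs{dz}^2$. Thus, if $m$ is large enough, $\gF-\bar g$ is $O(\varepsilon)$ in $C^3$ on $\{x\ge2\}$. In particular, $\gF$ and $g^1$ are positive definite there. This proves \eqref{eq:close}. Since $E(g_*)=0$, it also proves $\abs{\nabla^jE(g^1)}\le C\varepsilon$ for $j\le1$.

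	It remains to prove the bound $Cx^{-n-1}$, and we may assume $x\ge3$. The components of $E(\gF)$ are universal smooth functions of $\rho\in[0,1]$ and of a finite jet of $\gamma$. They vanish to order $2n+2$ at $\rho=0$. By Taylor's theorem, after enlarging $m$, the tensor $E(\gF)$ and its first derivative are bounded by $C\rho^{2n+2}=Cx^{-n-1}$. Finally, for $x\ge3$,
	\begin{equation}
		\label{eq:tail}
		g^1-\gF=g^0-\bar g=\frac{u}{1-u}\,\frac{dx^2}{x^2}-u\,x^2\theta^2.
	\end{equation}
	This is $O(x^{-n-2})$ together with all its derivatives. Hence $E(g^1)-E(\gF)$ and its first derivative are $O(x^{-n-2})$.
\end{proof}

Let $\norm\cdot_j$ be the $C^{j,1/2}$ norm with respect to $g^0$, that is, the supremum of the H\"older norms on balls of a fixed small radius. We use the weight
\begin{equation*}
	\mu=\frac{2n+3}{4},\qquad\norm\sigma_{j,\mu}=\norm{x^\mu\sigma}_j,
\end{equation*}
and write $C^j_\mu$ for the corresponding Banach space of symmetric $2$-tensors. By \eqref{eq:close} and the bounded geometry of $g_*$, the interior Schauder estimates for $L_{g^1}$ hold with constants depending only on $n$. Since $\mu<n+1$, interpolation between the two bounds in \eqref{eq:error} gives
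\begin{equation}
	\label{eq:weightederror}
	\norm{E(g^1)}_{0,\mu}\le C\varepsilon^\kappa,\qquad\kappa=1-\frac{\mu}{n+1}>0.
\end{equation}

\section{Solution of the Einstein equation}
\label{sec:solution}

\subsection{Uniform invertibility}

We first transfer Proposition~\ref{prop:gap} to $X$.

\begin{lem}
	\label{lem:coercive}
	There is $\eta=\eta(n)>0$ such that, if $\varepsilon\le\eta$ and $g$ is a metric on $X$ with $\norm{g-g^0}_2\le\eta$, then
	\begin{equation*}
		\Hq_g(\sigma)\ge\frac12\int_X\abs\sigma^2dV_g
	\end{equation*}
	for all compactly supported symmetric $2$-tensors $\sigma$.
\end{lem}

\begin{proof}
	The curvature of $g_*$ is bounded, so Proposition~\ref{prop:gap} implies $\norm\sigma_{H^1}^2\le C\Hq_{g_*}(\sigma)$. Suppose that $\sigma$ is supported over a flat chart. There $g-g_*$ is $O(\eta)$ in $C^2$, and hence
	\begin{equation*}
		\abs{\Hq_g(\sigma)-\Hq_{g_*}(\sigma)}\le C\eta\norm\sigma_{H^1}^2\le C\eta\Hq_{g_*}(\sigma).
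	\end{equation*}
	Thus $\Hq_g(\sigma)\ge\frac34\int\abs\sigma^2dV_g$ if $\eta$ is small.

	Put $r=1/\varepsilon$, and choose a maximal $r/8$-separated set $\{b_i\}$ in $(B,g_B)$. The ball of radius $r/2$ about any point lies in the flat chart at that point, where $g_B$ is nearly Euclidean. By comparison of volumes, the balls of radius $r/4$ about the $b_i$ have multiplicity at most $C$. We can therefore find Lipschitz functions $\chi_i$ supported in these balls with
	\begin{equation*}
		\sum_i\chi_i^2=1,\qquad\sum_i\abs{d\chi_i}^2\le C\varepsilon^2.
	\end{equation*}
	The same bound holds for their pullbacks to $X$, because $x\ge1$. For arbitrary $\sigma$ we obtain
	\begin{equation*}
		\Hq_g(\sigma)=\sum_i\Hq_g(\chi_i\sigma)-\int_X\sum_i\abs{d\chi_i}^2\abs\sigma^2dV_g
		\ge\Bigl(\frac34-C\varepsilon^2\Bigr)\int_X\abs\sigma^2dV_g.\qedhere
	\end{equation*}
\end{proof}

The error $E(g^1)$ need not be small in $L^2$, since the volume of $B$ is unbounded. So we need an estimate in supremum norms. The weight $\mu$ is chosen large enough for $x^{-\mu}$ to be square integrable on each fibre with respect to $x^ndA$, and small enough for it to be a barrier.

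\begin{prop}
	\label{prop:inverse}
	If $\varepsilon$ is small enough, then $L_{g^1}\colon C^2_\mu\to C^0_\mu$ is an isomorphism, and the norm of its inverse is at most $C$.
\end{prop}

\begin{proof}
	In this proof, all metric notions on $X$ refer to $g^1$, and $L=L_{g^1}$. By \eqref{eq:close}, Lemma~\ref{lem:coercive} applies to $g^1$.

	\emph{Step 1: a barrier.} For a function $f(x)$ we have $\Delta_{g^0}f=-x^{-n}(x^n\varphi f')'$. Hence
	\begin{equation*}
		\Delta_{g^0}x^{-\mu}=\mu\bigl(n+1-\mu+(\mu+1)u\bigr)x^{-\mu}
		\ge\frac{(2n+3)(2n+1)}{16}x^{-\mu}\ge\frac{35}{16}x^{-\mu}.
	\end{equation*}
	Next consider the curvature tensor of Lemma~\ref{lem:curvature} at $u=0$. The associated operator $\Rc$ is the identity on anti-Hermitian tensors. On Hermitian tensors it is
	\begin{equation*}
		\sigma_{A\bar B}\longmapsto-\frac12\Bigl(\sigma_{A\bar B}+\delta_{AB}\sum_C\sigma_{C\bar C}\Bigr),
	\end{equation*}
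	which is negative. By \eqref{eq:close}, the operator $\Rc$ of $g^1$ is therefore at most $1+Cu+C\varepsilon$. Consequently there is $x_0=x_0(n)$ such that, for small $\varepsilon$,
	\begin{equation}
		\label{eq:barrier}
		\Delta x^{-\mu}\ge\frac{34}{16}x^{-\mu}\qquad\text{and}\qquad2\Rc\le\frac{33}{16}\qquad\text{on $\{x\ge x_0\}$}.
	\end{equation}

	\emph{Step 2: the region $\{x\le x_0\}$.} Let $f\in C^0_\mu$, and let $t$ be large. By Lemma~\ref{lem:coercive}, the Dirichlet problem
	\begin{equation*}
		L\sigma=f\quad\text{on $\{x\le t\}$},\qquad\sigma=0\quad\text{on $\{x=t\}$}
	\end{equation*}
	has a unique solution $\sigma=\sigma_t$, which is of class $C^{2,1/2}$. Fix a point $p$ with $x(p)\le x_0$. Let $d$ be the distance from $\pi(p)$ in $(B,g_B)$, regarded as a function on $X$, and put $v=e^{-d/4}$. Since $\abs{\nabla d}\le2$, we have $\abs{\nabla v}^2\le v^2/4$. Integration by parts and Lemma~\ref{lem:coercive} give
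	\begin{equation*}
		\frac12\norm{v\sigma}_{L^2}^2\le\Hq_{g^1}(v\sigma)
		=\int v^2\langle f,\sigma\rangle\,dV+\int\abs{\nabla v}^2\abs\sigma^2dV.
	\end{equation*}
	Hence $\norm{v\sigma}_{L^2}\le4\norm{vf}_{L^2}$. Moreover,
	\begin{equation*}
		\norm{vf}_{L^2}^2\le C\norm f_{0,\mu}^2\int_1^\infty x^{n-2\mu}dx\int_Be^{-d/2}dV_{g_B}.
	\end{equation*}
	The first integral is finite because $2\mu-n=3/2$. The curvature of $g_B$ is $O(\varepsilon)$, so by Bishop's inequality a ball of radius $r$ in $B$ has volume at most $Cr^{2n}e^{C\sqrt\varepsilon\,r}$. Thus the second integral is at most $C$ when $\varepsilon$ is small.

	It follows that the $L^2$ norm of $\sigma$ on the unit ball about $p$ is at most $C\norm f_{0,\mu}$. The interior elliptic estimate then gives
	\begin{equation}
		\label{eq:core}
		\abs\sigma\le C\norm f_{0,\mu}\qquad\text{on $\{x\le x_0\}$}.
	\end{equation}

	\emph{Step 3: the region $\{x\ge x_0\}$.} Let $A$ be the maximum of $x^\mu\abs\sigma$ on $\{x\le t\}$, and suppose $A>0$. If it is attained in $\{x\le x_0\}$, then $A\le C\norm f_{0,\mu}$ by \eqref{eq:core}. Otherwise it is attained at a point with $x_0<x<t$. At that point $Ax^{-\mu}-\abs\sigma$ has a local minimum with value zero. By \eqref{eq:barrier} and Kato's inequality,
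	\begin{equation*}
		\frac{34}{16}Ax^{-\mu}\le A\Delta x^{-\mu}\le\Delta\abs\sigma\le\abs f+\frac{33}{16}Ax^{-\mu}
	\end{equation*}
	there. So again $A\le C\norm f_{0,\mu}$.

	\emph{Step 4: conclusion.} These bounds do not depend on $t$. By the interior Schauder estimates, a subsequence of the $\sigma_t$ converges in $C^2$ on compact sets, as $t\to\infty$, to a solution of $L\sigma=f$ with $\norm\sigma_{2,\mu}\le C\norm f_{0,\mu}$.

	Finally, every element of $C^2_\mu$ belongs to $H^1$, since $B$ is compact and $2\mu-n>1$. By completeness, compactly supported tensors are dense in $H^1$. Hence Lemma~\ref{lem:coercive} shows that $L$ is injective on $C^2_\mu$.
\end{proof}

\subsection{The nonlinear equation}

For a metric $g$, let $\mathcal B_g=\delta_g+\frac12d\tr_g$ be the Bianchi operator, and let $\delta_g^*$ be the symmetrized covariant derivative on $1$-forms. We use the standard identities
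\begin{equation}
	\label{eq:standard}
	\Ric'_g(\sigma)=\tfrac12\Delta_{\mathrm L}\sigma-\delta_g^*\mathcal B_g\sigma,\qquad
	\mathcal B_g\Ric(g)=0,\qquad
	2\mathcal B_g\delta_g^*\xi=\nabla^*\nabla\xi-\Ric(\xi);
\end{equation}
see~\cite{Besse,Biquard}.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
	For small $\sigma\in C^2_\mu$, put
	\begin{equation*}
		\Phi(\sigma)=E(g^1+\sigma)+\delta^*_{g^1+\sigma}\mathcal B_{g^1}\sigma.
	\end{equation*}
	By \eqref{eq:standard}, the linearization of $\Phi$ at $0$ is $\frac12(\Delta_{\mathrm L}+n+2)$. This differs from $\frac12L_{g^1}$ by a contraction with $E(g^1)$. Write
	\begin{equation*}
		\Phi(\sigma)=E(g^1)+\tfrac12L_{g^1}\sigma+\Psi(\sigma).
	\end{equation*}
	Then $\Psi(0)=0$. Locally, $\Phi(\sigma)$ is a smooth function of the $2$-jets of $g^1$ and $\sigma$. Using \eqref{eq:close}, \eqref{eq:error}, and $x^\mu\ge1$, we get
	\begin{equation*}
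		\norm{\Psi(\sigma)-\Psi(\sigma')}_{0,\mu}
		\le C\bigl(\varepsilon+\norm\sigma_{2,\mu}+\norm{\sigma'}_{2,\mu}\bigr)\norm{\sigma-\sigma'}_{2,\mu}
	\end{equation*}
	for small $\sigma$ and $\sigma'$. By Proposition~\ref{prop:inverse} and \eqref{eq:weightederror}, the map
	\begin{equation*}
		\sigma\longmapsto-2L_{g^1}^{-1}\bigl(E(g^1)+\Psi(\sigma)\bigr)
	\end{equation*}
	is a contraction of the ball $\{\norm\sigma_{2,\mu}\le C_1\varepsilon^\kappa\}$ into itself, for a suitable $C_1=C_1(n)$ and small $\varepsilon$. Let $\sigma$ be its fixed point, and put $g=g^1+\sigma$. This is a complete metric, and $\Phi(\sigma)=0$.

	The equation $\Phi(\sigma)=0$ is a quasilinear elliptic system, so $\sigma$ is smooth. The proof of Lemma~\ref{lem:approx} shows that all derivatives of $E(g^1)$ are $O(x^{-n-1})$, now with constants depending on $M$. Hence repeated use of the interior Schauder estimates shows that all covariant derivatives of $\sigma$ are $O(x^{-\mu})$.

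	Put $\xi=\mathcal B_{g^1}\sigma$. Applying $\mathcal B_g$ to $E(g)+\delta_g^*\xi=0$ and using \eqref{eq:standard}, we find that $\nabla^*\nabla\xi=\Ric(\xi)$ with respect to $g$. The Ricci tensor of $g$ is negative definite, because $g$ is $C^2$-close to $g_*$ in every flat chart. Thus $\Delta\abs\xi^2<0$ wherever $\xi\ne0$. Since $\xi$ tends to $0$ at infinity, the maximum principle gives $\xi=0$. Therefore $E(g)=0$.

	We have $x^{-\mu}=\rho^{n+3/2}$. By \eqref{eq:tail}, $g-\gF=O(\rho^{n+3/2})$ together with all derivatives. In particular $g-g^\theta=O(\rho)$, so $g$ is ACH with the given CR structure at infinity. For small $\varepsilon$ we have $\norm{g-g^0}_2\le\eta$, and \eqref{eq:stable} follows from Lemma~\ref{lem:coercive}. If the Reeb flow preserves the CR structure, then it preserves $\gF$ and $g^1$. It then preserves $g$, by the uniqueness of the fixed point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
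	Take $m$ and $\varepsilon$ from Theorem~\ref{thm:criterion}, and apply that theorem to the contact forms on $M/\mathbb{Z}_k$ given by Lemma~\ref{lem:quotient}.
\end{proof}

\section{Nonintegrability at infinity}
\label{sec:examples}

\subsection{Boundaries with no integrable CR structure}

We use the following theorem of Durfee and Hain~\cite{DH}. If $\Lambda$ is the link of a normal isolated singularity of complex dimension $n+1$, then the cup product
\begin{equation}
	\label{eq:DH}
	H^i(\Lambda;\mathbb{R})\otimes H^j(\Lambda;\mathbb{R})\longrightarrow H^{i+j}(\Lambda;\mathbb{R})
\end{equation}
vanishes whenever $i,j\le n$ and $i+j\ge n+1$. The use of cup products to obstruct holomorphic fillings is due to Bungart and Popescu-Pampu; see~\cite{PP}. For aspherical manifolds we need the following variant.

\begin{lem}
	\label{lem:aspherical}
	Let $M$ be a closed connected aspherical manifold of dimension $2n+1\ge5$. If $M$ admits an integrable strictly pseudoconvex CR structure, then the cup product $H^1(M;\mathbb{R})\otimes H^n(M;\mathbb{R})\to H^{n+1}(M;\mathbb{R})$ vanishes.
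\end{lem}

\begin{proof}
	By the theorems of Boutet de Monvel~\cite{BdM} and Harvey--Lawson~\cite{HL}, followed by normalization, $M$ bounds a compact normal Stein domain $V$ of dimension $n+1$ with finitely many singular points $p_i$ in its interior. Take a strictly plurisubharmonic function on $V$ that is negative in the interior and has $M$ as its regular zero set. In a local embedding at each $p_i$, add to it a small multiple of a cutoff of $\log\abs{z-p_i}^2$. After a small perturbation, we get a proper strictly plurisubharmonic Morse function
	\begin{equation*}
		V^\circ=V\setminus\{p_i\}\longrightarrow(-\infty,0].
	\end{equation*}
	Its critical points have index at most $n+1$. Hence $V^\circ$ is obtained from a collar of $M$ by attaching handles of index at least $n+1\ge3$. As $M$ is aspherical, the identity of $M$ extends over these handles to a retraction $r\colon V^\circ\to M$.

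	Let $\Lambda_i\subset V^\circ$ be the link of $p_i$. In $H_{2n+1}(V^\circ)$ we have $[M]=\sum_i[\Lambda_i]$. So the degrees of the maps $r|_{\Lambda_i}$ add up to $1$, and one of these maps has nonzero degree. It induces an injection of real cohomology rings, and the assertion follows from \eqref{eq:DH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples} (1)]
	The Kodaira--Thurston manifold is a compact four-dimensional nilmanifold with a coframe satisfying
	\begin{equation*}
		de^1=de^2=de^3=0,\qquad de^4=e^1\wedge e^2.
	\end{equation*}
	Let $B$ be its product with the torus $T^{2n-4}$, whose standard coframe we write as $p^1,q^1,\dots,p^{n-2},q^{n-2}$. Let $\omega$ be a positive multiple of the rational symplectic form
	\begin{equation*}
		e^1\wedge e^4+e^2\wedge e^3+\sum_jp^j\wedge q^j
	\end{equation*}
	such that $[\omega/2\pi]$ is integral. Choose any compatible $J$, and let $M$ be the Boothby--Wang bundle. For large $k$, Theorem~\ref{thm:main} gives an ACH Einstein manifold with boundary $M/\mathbb{Z}_k$. This boundary is aspherical, being a circle bundle over a nilmanifold.

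	Consider the closed forms
	\begin{equation*}
		a=e^1\wedge p^1\wedge\dots\wedge p^{n-2},\qquad
		b=e^2\wedge e^4\wedge q^1\wedge\dots\wedge q^{n-2},
	\end{equation*}
	of degrees $n-1$ and $n$. The form $a\wedge\omega$ is a constant multiple of
	\begin{equation*}
		d(e^4\wedge e^3\wedge p^1\wedge\dots\wedge p^{n-2}),
	\end{equation*}
	whereas $a\wedge e^3\wedge b$ is a volume form. Hence $[e^3\wedge b]$ does not belong to $[\omega]\cup H^{n-1}(B;\mathbb{R})$. By the Gysin sequence, its pullback to $M/\mathbb{Z}_k$ is nonzero. It is a product of classes of degrees $1$ and $n$. By Lemma~\ref{lem:aspherical}, $M/\mathbb{Z}_k$ admits no integrable strictly pseudoconvex CR structure.
\end{proof}

\subsection{Vanishing of the obstruction tensor}

We need only two properties of $\mathcal{O}_{\alpha\beta}$. Once $\theta$ is fixed, it is a section of $\operatorname{Sym}^2(T^{1,0}M)^*$, and it is a local invariant of $(T^{1,0}M,\theta)$; see~\cite{M14,M16}. Our examples come from Reznikov's symplectic twistor spaces~\cite{Reznikov}.

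\begin{proof}[Proof of Theorem~\ref{thm:examples} (2)]
	Let $G=SO_0(4,1)$, and let $I\in\mathfrak{so}(4)\subset\mathfrak g$ be the standard complex structure of $\mathbb{R}^4$. Its centralizer in $G$ is $U(2)$. The complexification of $\mathfrak g$ is the sum of the eigenspaces $\mathfrak g_j$, $\abs j\le2$, on which $\ad I$ acts as $ij$. The spaces $\mathfrak g_{\pm1}$ are of noncompact type, and $\mathfrak g_{\pm2}$ are of compact type.

	Let $\mathsf B$ be the Killing form. The Kirillov form $\mathsf B(I,[\cdot,\cdot])$ on $G/U(2)$ takes the value $ij\,\mathsf B(Z,\bar Z)$ on $(Z,\bar Z)$ for $Z\in\mathfrak g_j$. So it is compatible with the invariant almost complex structure whose $(1,0)$-space is $\mathfrak g_1\oplus\mathfrak g_{-2}$. The Nijenhuis tensor of this structure is nowhere zero, since $[\mathfrak g_1,\mathfrak g_1]=\mathfrak g_2$. The element $\exp(2\pi I/3)\in U(2)$ acts on the $(1,0)$-space as the scalar $\varpi=e^{2\pi i/3}$. The Kirillov form is proportional to the curvature of the homogeneous line bundle defined by $\det\colon U(2)\to U(1)$. Hence a multiple of it is integral on $\Gamma\backslash G/U(2)$, where $\Gamma$ is a torsion-free cocompact lattice in $G$.

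	Let $B$ be the product of this six-dimensional manifold with the standard flat K\"ahler torus $T^{2n-6}$, scaled so that $[\omega/2\pi]$ is integral. Every point of $B$ is fixed by a local automorphism of $(B,\omega,J)$ that acts as $\varpi$ on the $(1,0)$-space there. This automorphism lifts to a local automorphism of $(M/\mathbb{Z}_k,T^{1,0},\theta)$ that fixes the fibre over the point pointwise. Therefore $\mathcal{O}_{\alpha\beta}=\varpi^2\mathcal{O}_{\alpha\beta}$ at every point, and so $\mathcal{O}_{\alpha\beta}=0$. The Nijenhuis tensor of $M/\mathbb{Z}_k$ is the lift of that of $J$, so it vanishes nowhere. Theorem~\ref{thm:main} provides the Einstein filling for large $k$.
\end{proof}

By the variational formula~\cite[Theorem 0.2]{M16}, these nonintegrable CR structures are critical points of the total $Q$-curvature.

\end{document}
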